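# Exact exponents for the Fibonacci spin chain in the mean-field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\phi^4$ Ginzburg-Landau chain with a Fibonacci perturbation has continuously varying critical exponents, which have so far been estimated numerically. We determine them in closed form, in the bulk and at the surface, for every amplitude of the perturbation. They follow from two-sided bounds on the order parameter, valid at every site throughout the critical region. The correlation length exponent is strictly smaller than $1/2$, which explains an earlier disagreement between two estimates of the upper critical dimension. We also prove that log-periodic scaling functions exist, and that the same formulae govern the layered Fibonacci Ising model in mean-field theory.

## 1. Introduction

The effect of an aperiodic modulation on a phase transition is predicted by Luck's criterion [1]. It involves the crossover exponent $1+\nu(\omega-1)$, where $\omega$ is the wandering exponent of the sequence. The Fibonacci sequence has $\omega=-1$, so it is marginal in mean-field theory, where the uniform system has $\nu=1/2$.

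Berche and Berche [2] solved the corresponding Ginzburg-Landau equations numerically. They found exponents that depend on the amplitude, log-periodic oscillations and signs of multiscaling. Numerical results for the layered Ising model in mean-field theory were obtained by Iglói and Palágyi [3] and by Oliveira and Branco [4]. Exact exponents are known for the period-doubling sequence on the Bethe lattice [5]. To our knowledge, none have been derived for the magnetization of the models of [2–4].

The linearized problem is the Fibonacci Hamiltonian, which is governed by the trace map [6, 7]. Kohmoto and Oono [8] and Kohmoto, Sutherland and Tang [9] associated the band edge with a two-cycle of this map. The multiplier of that cycle is the number $\lambda_2$ below, and the self-similarity of the edge state was analysed in [9]. Multifractal moments have been computed exactly for the band-centre state [10, 11].

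In this paper we compute the moments of the edge state and prove that they control the nonlinear equation. Section 2 defines the model and states the result. Section 3 treats the linear problem, section 4 the magnetic properties and section 5 the specific heat. Section 6 covers the Ising model, and section 7 discusses the consequences.

## 2. Discrete Ginzburg-Landau equations and their exponents

### 2.1. Equation of state

The equations of [2] are

$$(\mu+rf_j)m_j+m_j^3-h-(m_{j+1}-2m_j+m_{j-1})=0,$$

where $f_j\in\{0,1\}$ is the Fibonacci sequence. We treat the more general form

$$\mathcal Am-tm+m^3=h,\qquad (\mathcal Am)_j=V_jm_j-J_{j-1}m_{j-1}-J_jm_{j+1},\tag{1}$$

with $h\ge0$, $V_j=V(f_j)$ and $J_j=J(f_j)>0$. The origin of $t$ is fixed by $\inf\operatorname{spec}\mathcal A=0$ on $\ell^2(\mathbb Z)$. The model of [2] has $J=1$, $V_j=2+\mu_c+rf_j$ and $t=\mu_c-\mu$.

For a solution of $\mathcal A\psi=0$, the vector $\Psi_j=(\psi_j,J_{j-1}\psi_{j-1})$ is propagated by

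$$N_i=\begin{pmatrix}V(i)/J(i)&-1/J(i)\\ J(i)&0\end{pmatrix},\qquad i=0,1.$$

For words we put $N_{ww'}=N_{w'}N_w$. The strength of the modulation is defined by

$$r^2=\operatorname{tr}\mathcal C-2,\qquad \mathcal C=N_0^{-1}N_1N_0N_1^{-1}.\tag{2}$$

For the model of [2] this is the square of the amplitude $r$. We assume $r^2>0$.

### 2.2. Fibonacci sequence and tiles

Let $S(0)=01$, $S(1)=0$, $w_n=S^n(0)$ and $f_1f_2\ldots=\lim w_n$. We extend the sequence by $f_0=0$, $f_{-1}=1$ and $f_{-1-j}=f_j$ for $j\ge1$. For $n\geq1$, $w_n$ is a palindrome followed by $01$ or $10$ [12]. The extension is therefore the limit of the periodic repetitions of $w_{2n}$.

We use the substitution $S'(0)=001$, $S'(1)=01$ and the Christoffel words $u_n=S'^n(0)$, $v_n=S'^n(1)$. They obey

$$v_{n+1}=u_nv_n,\qquad u_{n+1}=u_nv_{n+1}.$$

One has $01\,S'(w)=S^2(w)\,01$ and $0\,\tilde S'(w)=S^2(w)\,0$, where $\tilde S'$ has the reversed images. Hence $u_n$ and $v_n$ are cyclic permutations of $w_{2n}$ and $w_{2n-1}$. Also the two-sided sequence, cut just before site $0$, is fixed by $S'$.

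The chain is thus partitioned into copies of $u_n$ and $v_n$, the *tiles of level $n$*. The first site of a tile is a *vertex*. Site $0$ is a vertex at every level.

### 2.3. Bulk and surface quantities

Let $m$ be the equilibrium solution on $\mathbb Z$. Let $m^+$ be the solution on a fixed half-line $j>a$, with $m^+_a=0$. Both are constructed in section 4.1, and left half-lines are treated identically. With $\langle\cdot\rangle$ the average over $\mathbb Z$, define

$$m_{\rm loc}=m_j\ \ (j\text{ fixed}),\qquad m_b=\langle m\rangle,\qquad m_1=m^+_{a+1},\qquad m_s=\sum_{j>a}(m_j-m_j^+).$$

Up to reflection, the two ends of $w_n$ and the local bulk site used in [2] become such half-lines and fixed sites as $n\to\infty$ along either parity.

The susceptibilities $\chi_\bullet$ are the derivatives of these four quantities at $h=0^+$. The correlation length $\xi$ is the inverse of the upper or lower exponential decay rate of the response at $j$ to a field at $0$.

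At $h=0$ the free energy of a finite chain in equilibrium is $-\frac14\sum m_j^4$. Accordingly,

$$f_b=-\tfrac14\langle m^4\rangle,\qquad f_s=\tfrac14\sum_{j>a}\big(m_j^4-(m_j^+)^4\big),\qquad C_b=-\partial_t^2f_b .$$

Put

$$y=\tfrac12\big(1+\sqrt{25+4r^2}\big),\qquad P=2y^2+2y-3,$$

and define five numbers larger than $1$ by

$$\begin{gathered}\rho+\rho^{-1}=y,\qquad \lambda_0+\lambda_0^{-1}=3,\qquad \lambda_1+\lambda_1^{-1}=2\sqrt{y+2},\\ \lambda_2+\lambda_2^{-1}=2y+1,\qquad \lambda_4+\lambda_4^{-1}=\tfrac12\Big(P+\sqrt{P^2-48y-72}\Big).\end{gathered}\tag{3}$$

Write $\ell=\ln\rho$, $\ell_q=\ln\lambda_q$ and $\lambda_h=\lambda_1\sqrt{\lambda_4}$.

The symbol $\asymp$ means equality up to positive constant factors. Constants, including $c$ and $C$, depend only on $V$ and $J$, and on $j$ or $a$ when a fixed site is involved.

**Theorem 1.** *At $h=0$ the magnetization vanishes exactly for $t\le0$. Near the critical point, for $\bullet={\rm loc},b,1,s$,*

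$$m_\bullet(t,0)\asymp t^{\beta_\bullet}\ \ (t>0),\qquad m_\bullet(0,h)\asymp h^{1/\delta_\bullet},\qquad \chi_\bullet\asymp|t|^{-\gamma_\bullet},\qquad \xi\asymp|t|^{-\nu}.$$

*The last two laws hold on both sides of the transition, except that for $\chi_s$ we assert only the side $t<0$. For $t>0$,*

$$-f_b\asymp t^{2-\alpha_b},\qquad C_b\asymp t^{-\alpha_b},\qquad f_s\asymp t^{2-\alpha_s}.$$

*The exponents are*

$$\nu=\frac{\ell_0}{\ell_2},\qquad \Delta=\frac{2\ell_1+\ell_4}{2\ell_2},\qquad \alpha_s=2-\frac{\ell_4}{\ell_2},\qquad \alpha_b=\alpha_s-\nu,$$

$$\beta_{\rm loc}=\frac{\ell_4-\ell}{2\ell_2},\qquad \beta_1=\frac{\ell_4+\ell}{2\ell_2},\qquad \beta_s=\frac{\ell_4-2\ell_1}{2\ell_2},\qquad \beta_b=\beta_s+\nu,$$

$$\gamma_\bullet=\Delta-\beta_\bullet,\qquad \delta_\bullet=\Delta/\beta_\bullet .$$

## 3. The critical mode

The restriction of $\mathcal A$ to a finite interval is positive definite, and its inverse has positive entries. So a solution of $\mathcal A\psi=0$ that is positive at two sites is positive between them. A non-zero solution that vanishes at one site keeps a strict sign on each side of it.

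### 3.1. Convergence to the two-cycle

Let $x_n=\operatorname{tr}N_{w_n}$. These traces obey $x_{n+1}=x_nx_{n-1}-x_{n-2}$ [6].

**Lemma 1.** *The sequences $x_{2n}$ and $x_{2n+1}$ converge geometrically to limits $X,Y>1$ with $XY=X+Y=y+1$.*

*Proof.* The word $w_2^3=010010010$ occurs in $f$, hence so does $w_n^3$ for $n\ge2$. Starting from $\Psi=(1,0)$, we see that the $(2,1)$ entries of $N_{w_n}$, $N_{w_n}^2$ and $N_{w_n}^3$ are positive. They are in the ratio $1:x_n:x_n^2-1$. Thus $x_n>1$.

For $n\ge4$ put $d_n=x_n-x_{n-2}$ and $e_n=(x_n-1)(x_{n-1}-1)-1$. The trace map becomes

$$d_{n+1}=d_n+e_n,\qquad e_{n+1}=e_n+(x_n-1)d_{n+1}.$$

If $d_n,e_n\le0$, not both zero, the traces tend to $-\infty$, which is impossible.

If $d_n,e_n\ge0$, not both zero, both are strictly positive two steps later. This persists for $\mathcal A-E$ with $E$ near $0$, and the traces then tend to $+\infty$ uniformly in $E$. A neighbourhood of $0$ is then free of spectrum for all large periodic approximants. By strong convergence it is free of the spectrum of $\mathcal A$, a contradiction. This step is Sütő's argument [7].

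So either $d_n=e_n=0$ for all $n$, or $d_n$ and $e_n$ have opposite signs that do not depend on $n$. In the second case,

$$|d_n|=|d_{n+1}|+|e_n|\ge x_n|d_{n+1}|.$$

Moreover $x_n\ge1+c$. For $d_n>0$ this follows from monotonicity along each parity. For $d_n<0$ it follows from $e_n>0$ and the boundedness of the traces. Hence $d_n$ and $e_n$ vanish geometrically, which gives convergence and $XY=X+Y$.

The commutator $\mathcal C$ is unchanged when $(N_0,N_1)$ is replaced by $(N_{u_n},N_{v_n})$. Fricke's identity

$$\operatorname{tr}(A^{-1}BAB^{-1})=(\operatorname{tr}A)^2+(\operatorname{tr}B)^2+(\operatorname{tr}AB)^2-\operatorname{tr}A\operatorname{tr}B\operatorname{tr}AB-2$$

gives in the limit $r^2+4=X^2+Y^2-XY=(XY)^2-3XY$. Thus $XY=y+1$. ∎

Since $y>3$, one of $X,Y$ lies in $(1,2)$ and the other exceeds $2$.

### 3.2. Renormalized transfer matrices

We use the following elementary fact.

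**(PF)** Suppose that non-negative matrices converge geometrically to a primitive matrix with Perron root $\lambda$, and share its pattern of zeros. Then their $n$-fold ordered product, divided by $\lambda^n$, converges geometrically to a positive matrix.

Indeed, the $n$th factor lies entrywise between $1\pm C\theta^n$ times the limit, with $\theta<1$. This bounds the product above and below. Splitting it at $n/2$ and applying the Perron–Frobenius theorem to the second half gives convergence.

Choose a basis in which $\mathcal C=\operatorname{diag}(k^{-2},k^2)$ with $k>0$. Call the coordinates of $\Psi$ in this basis $(\zeta,\eta)$, and set $D=k+k^{-1}=\sqrt{r^2+4}$.

The matrices $N_{u_n}\mathcal C$ and $\mathcal CN_{v_n}$ are conjugate to $N_{u_n}$ and $N_{v_n}$. So $\operatorname{tr}(N_w\mathcal C)=\operatorname{tr}N_w=:x_w$ for every tile $w$, and this forces

$$N_w=\frac1D\begin{pmatrix}kx_w&b_w\\ \bar b_w&x_w/k\end{pmatrix},\qquad b_w\bar b_w=x_w^2-D^2 .$$

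For two tiles, $D$ times the upper right entry of $N_{ww'}$ is

$$b_{ww'}=(kx_{w'}b_w+x_wb_{w'}/k)/D.\tag{4}$$

The limits $X^2-D^2=Y(X-Y)$ and $Y^2-D^2=X(Y-X)$ have opposite signs. Hence at some large level $n_0$, either $b_ub_v>0$ or $\bar b_u\bar b_v>0$. By exchanging the basis vectors and changing a sign if needed, we arrange $b_u,b_v>0$. By (4) this remains true at all higher levels.

Equation (4) is a recursion for $(b_{u_n},b_{v_n})$ to which (PF) applies. Let $\rho$ denote its Perron root, to be identified shortly with the number in (3). Put $K=\operatorname{diag}(\rho^{1/2},\rho^{-1/2})$. Then $b_{u_n}\asymp b_{v_n}\asymp\rho^n$, and

$$A_n=K^{-n}N_{u_n}K^n\to A,\qquad B_n=K^{-n}N_{v_n}K^n\to B$$

geometrically. The limits have traces $X$ and $Y$, and satisfy

$$KAK^{-1}=BA^2,\qquad KBK^{-1}=BA.\tag{5}$$

From (5) we get $G:=AK=B^{-1}KB$ and $B^{-1}=K^{-1}AKA^{-1}$. Fricke's identity then reads $Y=(2-X)(\operatorname{tr}K)^2+X^2-2$. Since $X\ne2$ and $XY=X+Y$,

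$$(\operatorname{tr}K)^2=(\operatorname{tr}G)^2=y+2,\qquad\text{that is,}\qquad \rho+\rho^{-1}=y.$$

The limiting recursion has determinant $XY/D^2=1/(y-2)$, so $\rho^2\ge1/(y-2)$. This excludes the smaller root, which is less than $1/(y-1)$. Thus $\rho>1$.

### 3.3. The positive solution

Let $\zeta_L,\zeta_M,\zeta_R$ be the values of $\zeta$ at three successive vertices, separated by tiles $w$ and $w'$. Eliminating $\eta$ gives

$$b_{ww'}\zeta_M=b_{w'}\zeta_L+b_w\zeta_R,\qquad \frac{b_{ww'}}{\zeta_L\zeta_R}=\frac{b_w}{\zeta_L\zeta_M}+\frac{b_{w'}}{\zeta_M\zeta_R}.\tag{6}$$

Prescribe positive values of $\zeta$ at the outer ends of the two level-$n$ tiles that meet at $0$. By (6), $\zeta$ is positive at all vertices of level $n_0$ between these ends, and adjacent values are comparable. Normalize $\zeta_0=1$ and let $n\to\infty$ along a subsequence. We obtain a solution with $\zeta>0$ at all vertices of level $n_0$. By (6) again, adjacent values are comparable at every level $n\ge n_0$, uniformly in $n$.

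At a vertex of level $n$ we have $\eta_L=(D\zeta_R-kx_w\zeta_L)/b_w=O(\rho^{-n}\zeta_L)$. So from some level $n_1$ on, one fixed component of $\Psi$ has constant sign and size $\asymp\zeta$ at the vertices. After reversing the solution and both basis vectors if necessary, $\psi$ is positive on a set unbounded in both directions. It is therefore positive everywhere.

The equation $\mathcal A\psi=0$ now gives $\psi_j\asymp\psi_{j+1}$. Hence $\psi\asymp\zeta$ at vertices of level at least $n_1$.

For a tile $T$ of level $n$ with vertex $i$, define

$$p_T=\rho^{-n/2}\psi_i,\qquad R(T)=\sum_{j\in T}\frac1{J_{j-1}\psi_{j-1}\psi_j}.$$

**Lemma 2.** *We have $p_T\asymp p_{T'}$ if $T'$ is adjacent to $T$ or is its parent. Uniformly in the tile and its level,*

$$R(T)\asymp p_T^{-2},\qquad \sum_{j\in T}\psi_j^q\asymp\lambda_q^n\,p_T^q\quad(q=0,1,2,4).\tag{7}$$

The first statement has just been proved. The estimate for $R(T)$ follows by summing the second identity in (6) over the subtiles of level $n_1$. The case $q=0$ counts sites. The remaining cases are proved next.

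### 3.4. Moments

Fix $q\geq1$. The sum $\sum_{j\in w}\psi_j^q$ is a homogeneous polynomial $\Sigma_w$ of degree $q$ in the vector entering $w$. Write $\Sigma N$ for $\Sigma\circ N$, so that $\Sigma_{ww'}=\Sigma_w+\Sigma_{w'}N_w$. The polynomials $U_n=\Sigma_{u_n}K^n$ and $W_n=\Sigma_{v_n}K^n$ satisfy

$$W_{n+1}=U_nK+W_nA_nK,\qquad U_{n+1}=U_nK+W_{n+1}K^{-1}A_nK .$$

The limiting map on row vectors $(U,W)$ has determinant $1$. It and its inverse are

$$\mathcal T=\begin{pmatrix}K+G&K\\ GK^{-1}G&G\end{pmatrix},\qquad \mathcal T^{-1}=\begin{pmatrix}K^{-1}&-G^{-1}\\ -K^{-1}GK^{-1}&K^{-1}+G^{-1}\end{pmatrix}.$$

*Positivity.* Express each polynomial in the variables $\rho^{-n/2}\zeta_L$ and $\rho^{-n/2}\zeta_R$. By (6), the recursion for the coefficients is then non-negative. It converges geometrically, with a fixed pattern of zeros, to a matrix similar to $\mathcal T$.

This matrix is primitive, for three reasons:

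- The middle tile of $u_nu_nv_n$ makes every coefficient of $U_n$ contribute to every coefficient of $U_{n+1}$.
- Every coefficient of $W_n$ contributes to $U_{n+1}$.
- Every coefficient of $W_{n+1}$ receives a contribution from $U_n$.

The coefficient of $\zeta_L^q$ in $U_n$ contributes to itself with weight larger than $\rho^{q/2}$. So the Perron root $\lambda_q$ exceeds $\rho^{q/2}$.

On a tile of level $n_1$ we have $\sum\psi_j^q\asymp(\zeta_L+\zeta_R)^q$. Applying (PF) to this positive initial polynomial proves (7). By linearity, $\lambda_q^{-n}(U_n,W_n)$ also converges. It remains to compute $\lambda_q$.

*Characteristic polynomial.* A unimodular matrix of trace $x$ has trace $\tau_q(x)$ on polynomials of degree $q$, where

$$\tau_1=x,\qquad \tau_2=x^2-1,\qquad \tau_4=x^4-3x^2+1.$$

Using $\operatorname{tr}(GK^{-1})=X$ and $\operatorname{tr}(NN')+\operatorname{tr}(NN'^{-1})=\operatorname{tr}N\operatorname{tr}N'$, we find

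$$\operatorname{tr}KG=Y+1,\qquad \operatorname{tr}KGK^{-1}G=\operatorname{tr}KG^{-1}KG=X+1.$$

Therefore

$$\operatorname{tr}\mathcal T^{\pm1}=3\tau_q(\sqrt{y+2}),\qquad \operatorname{tr}\mathcal T^{\pm2}=3\tau_q(y)+2\tau_q(X+1)+2\tau_q(Y+1).$$

By (5), $\mathcal T$ sends $(\Sigma-\Sigma A,\Sigma-\Sigma B)$ to the same expression with $\Sigma K$ in place of $\Sigma$. This pair vanishes only for $\Sigma=0$. Indeed, one of $A,B$ is hyperbolic, so the zeros of an invariant polynomial are its two real eigenlines. The other matrix would have to permute these lines, but its square is elliptic.

The characteristic polynomial of $\mathcal T$ thus contains that of $K$ as a factor, whose roots are at most $\rho^{q/2}$. The quotient $\Pi_q$ has $q+1$ roots with product $1$, and $\lambda_q$ is the largest. Their power sums are

$$\pi_{\pm1}=2\tau_q(\sqrt{y+2}),\qquad \pi_{\pm2}=2\tau_q(y)+2\tau_q(X+1)+2\tau_q(Y+1).$$

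For $q\le4$ these data determine $\Pi_q$. The numbers $X+1$ and $Y+1$ have sum $y+3$ and product $2y+3$. For $q=4$ this gives

$$\pi_{\pm1}=2y^2+2y-2,\qquad \pi_{\pm2}=4y^4+8y^3-8y^2-36y-30 .$$

Newton's identities yield

$$\begin{aligned}\Pi_1&=\lambda^2-2\sqrt{y+2}\,\lambda+1,\\ \Pi_2&=(\lambda-1)\big(\lambda^2-(2y+1)\lambda+1\big),\\ \Pi_4&=(\lambda-1)\big(\lambda^4-P\lambda^3+(12y+20)\lambda^2-P\lambda+1\big).\end{aligned}$$

With $\Lambda=\lambda+\lambda^{-1}$, the quartic becomes $\Lambda^2-P\Lambda+12y+18$. At $\Lambda=4y+6=\lambda_1^2+\lambda_1^{-2}$ this equals $-2r^2(4y+6)<0$. So both values of $\Lambda$ are real and positive, (3) follows, and $\lambda_4>\lambda_1^2$. This completes the proof of Lemma 2. ∎

Relations (5) define the group of the figure-eight knot, and the $\Pi_q$ are its twisted Alexander polynomials in the sense of Wada [13]. This interpretation is not needed below.

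Every parent has at least two children. Lemma 2 therefore shows that a child carries a fraction between $c$ and $1-c$ of the resistance $R$, and of each moment, of its parent.

## 4. Magnetic properties

We use the standard ground-state transformation. Define the coordinate $s$ by $s_j-s_{j-1}=(J_{j-1}\psi_{j-1}\psi_j)^{-1}$. For a function $w$ on the chain, interpolate $g=w/\psi$ linearly in $s$. Then

$$g''=-\sum_j\psi_j(\mathcal Aw)_j\,\delta_{s_j},\qquad\text{and}\qquad \sum_j w_j(\mathcal Aw)_j=\int g'^2\,ds\ \ \text{ for finitely supported }w.\tag{8}$$

At level $n$, put $\varphi_j=\psi_j/p_T$ for $j\in T$. By Lemma 2,

$$\sum_T\varphi_j^q\asymp\lambda_q^n,\qquad \varphi_j\asymp\rho^{n/2}\ \text{ at a fixed site}.$$

When working near a tile $T$, we rescale $\psi$ so that $p_T=1$. Nearby tiles then have $s$-length $\asymp1$, and $\varphi\asymp\psi$ on them.

**Lemma 3.** *Let $g\ge0$ be piecewise linear on an interval $[s_-,s_+]$ of length $\asymp1$, and let $\sigma$ be a positive measure. "Away from" means at distance at least $c$.*

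*(a) Suppose that $g$ and the mass of $\sigma$ are at most $Q$, and that $g''\ge-\sigma$ or $g''\le\sigma$. Then $|g'|\le CQ$ away from the ends. In the first case $g'\le CQ$ up to $s_-$.*

*(b) Suppose that $g''\le g\sigma$ and that $\sigma$ has mass at most $C$. Then $g(s)\ge c\,g(s')$ whenever $s'<s$ and $s$ is away from $s_+$. The mirror statement also holds.*

*(c) Under the hypothesis of (b), if $g(s_-)=0$ then $g(s)\le Cg'(s_-)(s-s_-)$.*

*Proof.* For (a), in the first case $g'(s)\le g'(s')+Q$ for $s<s'$. Average over either variable. For the second case use $Q-g$.

Part (c) is Gronwall's inequality.

For (b), solve $\Phi''=\Phi\sigma$ with $\Phi(s_+)=0$ and $\Phi'(s_+)=-1$. Then $\Phi\asymp s_+-s$, and the maximum principle gives $g\ge g(s')\Phi/\Phi(s')$ on $[s',s_+]$. ∎

### 4.1. Order parameter profile and critical temperature

For a positive function $\bar m$, set

$$(\mathcal D_{\bar m}w)_j=J_j\bar m_j\bar m_{j+1}(w_{j+1}-w_j)-J_{j-1}\bar m_{j-1}\bar m_j(w_j-w_{j-1}).$$

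If $m$ and $\bar m$ solve (1) and $w=m/\bar m$, then

$$\mathcal D_{\bar m}w=(w-1)\big[m\bar m^2(m+\bar m)+h\bar m\big].\tag{9}$$

On a finite interval the free energy has a non-negative minimizer. It is bounded independently of the interval, and it is either zero or strictly positive. Evaluating (9) at a maximum of $w$ shows that it is unique and increases with the interval. Its limits define $m$ and $m^+\le m$. They are positive if $t>0$ or $h>0$.

The same argument at a near-maximum of $w$ gives uniqueness, on a line or half-line, among bounded solutions with positive infimum.

For small $(t,h)$ with $t>0$ or $h>0$, let $n$ be the largest integer such that $|t|\le\lambda_2^{-n}$ and $h\le\lambda_h^{-n}$. With $t_\pm=\max(\pm t,0)$, define

$$M=h\lambda_1^n+t_+\lambda_2^n\lambda_4^{-n/2}.$$

Then $M\asymp\lambda_4^{-n/2}$, except possibly when $t<-\lambda_2^{-n-1}$. In that case $M=h\lambda_1^n\le\lambda_4^{-n/2}$.

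**Proposition 4.** *Uniformly in $j\in\mathbb Z$,*

$$m_j\asymp M\varphi_j.\tag{10}$$

*The same holds for $m^+$ outside a surface layer consisting of a bounded number of tiles.*

*Proof of the upper bound.* Consider any level $n$ with $t\lambda_2^n\le1$. Let $Q_n=\sup_j m_j/\varphi_j$, which is finite and satisfies $Q_{n+1}\asymp Q_n$. Suppose that $Q_n>h\lambda_1^n$. Choose a site $j$ with $m_j\ge Q_n\varphi_j/2$, and let $T$ be its tile.

On the five tiles centred at $T$, the function $g=m/\psi$ is at most $CQ_n$. Its second derivative has masses

$$\psi(m^3-tm-h)\ge-\psi(t_+m+h).$$

The negative part has total mass at most $CQ_n$. By Lemma 3(a), $|g'|\le CQ_n$ on the three central tiles. Summing the equation over $T$ gives

$$\sum_T\psi\,(m^3+t_-m)\le CQ_n .$$

The slope bound also gives $g\ge Q_n/4$ on the subtile containing $j$ a fixed number of levels down, or on $j$ itself if $n$ is small. This subtile carries a fixed fraction of each moment. Hence

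$$Q_n\le h\lambda_1^n\qquad\text{or}\qquad Q_n^2\lambda_4^n+t_-\lambda_2^n\le C_0.\tag{11}$$

At the level $n$ attached to $(t,h)$, this gives $Q_n\le C\lambda_4^{-n/2}$. If $t<-\lambda_2^{-n-1}$, apply (11) a fixed number of levels higher, where $t_-\lambda_2^n>C_0$. This gives $Q_n\le Ch\lambda_1^n$. In all cases $m^+\le m\le CM\varphi$.

*Proof of the lower bound.* By the upper bound, $\sum_T(m^2+|t|)\psi^2\le C$. So by Lemma 3(b), the values of $g$ on any bounded number of consecutive tiles are mutually comparable.

Moreover $g''\le g\psi^2(m^2+|t|)-h\psi$. Lemma 3(a) bounds the slope by $C\max g$, and summation over $T$ gives $h\lambda_1^n\le C\max g$. This proves the lower bound unless $t>\lambda_2^{-n-1}$.

In that remaining case, note that $m$ is a positive supersolution of $\mathcal A+m^2-t$. The quadratic form of this operator is therefore non-negative. Let $T'\supset T$ be the tile of level $n+l$, normalized by $p_{T'}=1$. Test the form with $\psi g_0$, where $g_0=1$ on $T'$ and $g_0$ falls linearly to zero across the two adjacent tiles. By (7) and (8),

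$$c\lambda_2^{l-1}\le t\sum_{T'}\psi^2\le C+C\lambda_4^{n+l}\max g^2 .$$

The constants do not depend on $l$. Fixing $l$ large gives $\max g\ge c\lambda_4^{-n/2}$, as required.

This argument involves only a bounded number of tiles around $T$, so it also applies to $m^+$. ∎

For $t\le0$ and $h=0$, (11) holds at every level. Then $m_j\le C(\rho/\lambda_4)^{n/2}\to0$, so $t=0$ is the critical point.

By compactness and uniqueness, $m_j$ depends continuously on the environment of $j$. The averages $\langle m^q\rangle$ therefore exist, because Fibonacci factors have uniform frequencies. Equation (10) gives

$$m_{\rm loc}\asymp M\rho^{n/2},\qquad \langle m^q\rangle\asymp M^q(\lambda_q/\lambda_0)^n.\tag{12}$$

### 4.2. Susceptibility and correlation length

The linearized operator is $\mathcal L=\mathcal A-t+3m^2$. It satisfies

$$m\,\mathcal L(mw)=(-\mathcal D_m+\kappa)w,\qquad \kappa=2m^4+hm .$$

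Since $\inf\kappa>0$, it is invertible on $\ell^\infty$. By the implicit function theorem and uniqueness, $m$ is smooth in $(t,h)$ with values in $\ell^\infty$. The same is true of $m^+$.

Write $\mathcal L^{-1}(i,j)=m_i\mathcal G(i,j)m_j$. The kernel $\mathcal G$ is positive and symmetric, and $\sum_i\kappa_i\mathcal G(i,j)=1$. With $\varpi_j=J_{j-1}m_{j-1}m_j$, equations (7) and (10) give on every tile

$$\sum_T\varpi_j^{-1}\asymp M^{-2},\qquad \sum_T\kappa_j\asymp M^2.\tag{13}$$

**Lemma 5.** *Assume (13) to the right of $j_0$. Let $w\ge0$ be bounded, with $\mathcal D_mw=\kappa w$ for $j>j_0$. If $d$ is the number of vertices between $j_0$ and $j\geq j_0$, then*

$$c\,e^{-Cd}w_{j_0}\le w_j\le Ce^{-cd}w_{j_0}.$$

*Proof.* The current $I_j=\varpi_j(w_{j-1}-w_j)$ is non-increasing. It tends to zero, because $w$ is bounded and $\sum\varpi_j^{-1}=\infty$. Thus $I_j=\sum_{i\ge j}\kappa_iw_i$, and $w$ is non-increasing.

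By (13), the drop of $w$ across one tile is at least $c$ times its value at the end of the next tile. This gives the upper bound.

That bound implies $I_j\le CM^2w_j$. So $w_{j-1}\le w_j\exp(CM^2/\varpi_j)$, which gives the lower bound. ∎

Apply the lemma on both sides of the pole of $\mathcal G$. The normalization gives $\mathcal G(j,j)\asymp M^{-2}$. Hence, with $d$ the number of vertices between $i$ and $j$,

$$c\,\varphi_i\varphi_je^{-Cd}\le\mathcal L^{-1}(i,j)\le C\varphi_i\varphi_je^{-cd}.$$

Since $\partial_hm=\mathcal L^{-1}1$ and $\partial_tm=\mathcal L^{-1}m$, we obtain

$$\xi\asymp\lambda_0^n,\qquad \partial_hm_j\asymp\lambda_1^n\varphi_j,\qquad \partial_tm_j\asymp M\lambda_2^n\varphi_j.\tag{14}$$

The constants are uniform, so these bounds pass to the limit $h\downarrow0$ when $t<0$.

The estimate for $\partial_hm^+$ is the same outside the surface layer. To see this, place the pole there. No current crosses the surface, since $m_a^+=0$. So the upper bound of Lemma 5 also holds from the pole back to the layer, and inside the layer $\mathcal G$ is at most its value at the edge. The sums over tiles are then estimated as before.

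### 4.3. Surface magnetization and susceptibility

Take either $w=m^+$ and $Q=M$, or $w=\partial_hm^+$ and $Q=\lambda_1^n$. The function $g=w/\psi$ vanishes at the surface and is $\asymp Q$ just beyond the layer.

By Lemma 3(b), $g\le CQ$ in the layer. Parts (a) and (c) then show that its slope at the surface is $\asymp Q$. This slope is $J_a\psi_aw_{a+1}$, and $\psi_a\asymp\rho^{n/2}$ in the present normalization. Thus

$$m_1\asymp M\rho^{-n/2},\qquad \partial_hm_1\asymp\lambda_1^n\rho^{-n/2}.\tag{15}$$

We next show that

$$\sum_{j>a}\big(m_j^q-(m_j^+)^q\big)\asymp M^q\lambda_q^n\qquad(q=1,4).\tag{16}$$

All terms are non-negative. By Lemma 3(c), $m^+/\psi\le CM(s-s_a)$ in the layer, while $m/\psi\ge cM$. So $m^+\le m/2$ on a subtile near the surface, a fixed number of levels down. This proves the lower bound.

By (9), $w=1-m^+/m$ satisfies $\mathcal D_mw=\kappa'w$ with $\kappa'=m^+m^2(m^++m)+hm$. Outside the layer $\kappa'\asymp\kappa$. Lemma 5 gives $w\le Ce^{-cd}$, which proves the upper bound.

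For $t<0$, these uniform bounds let us divide (16) by $h$ and pass to the limit $h\downarrow0$. The result is $\chi_s\asymp\lambda_1^{2n}$.

We collect (12) and (14)–(16):

| | local | mean bulk | boundary | surface excess |
|---|---|---|---|---|
| $m_\bullet/M$ | $\rho^{n/2}$ | $(\lambda_1/\lambda_0)^n$ | $\rho^{-n/2}$ | $\lambda_1^n$ |
| $\chi_\bullet/\lambda_1^n$ | $\rho^{n/2}$ | $(\lambda_1/\lambda_0)^n$ | $\rho^{-n/2}$ | $\lambda_1^n$ (for $t<0$) |

At $h=0$ we have $|t|\asymp\lambda_2^{-n}$, and at $t=0$ we have $h\asymp\lambda_h^{-n}$. Both for the spontaneous magnetization and on the critical isotherm, $M\asymp\lambda_4^{-n/2}$. Substitution gives all the magnetic exponents of Theorem 1, and $\nu$.

### 4.4. Log-periodic scaling functions

**Theorem 2.** *Let $t=\hat t\lambda_2^{-n}$ and $h=\hat h\lambda_h^{-n}$, where $\hat h\ge0$ and either $\hat t>0$ or $\hat h>0$. As $n\to\infty$, the quantities $(\lambda_4/\rho)^{n/2}m_{\rm loc}$ and $(\lambda_4\rho)^{n/2}m_1$ converge to positive limits, locally uniformly in $(\hat t,\hat h)$.*

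*In particular, at $h=0$, both $t^{-\beta_{\rm loc}}m_{\rm loc}$ and $t^{-\beta_1}m_1$ approach continuous periodic functions of $\ln t$, of period $\ln\lambda_2$.*

*Proof.* Keep the normalization $\zeta_0=1$, and put $s_0=0$.

*Convergence of the critical mode.* Consider $\zeta$ at the $i$th vertex of level $n$, for fixed $i$. It is bounded above and below, and every limit point is a positive solution of the limit of (6).

The ratio of two such solutions has increments proportional to the limits of $\rho^{-n}b_w/(\zeta_L\zeta_R)$. By (7), the sum of these numbers diverges in both directions. Positivity forces the ratio to be constant, so the values of $\zeta$ converge.

Section 3.4 now shows that the rescaled moments of each such tile converge. Its rescaled length $\rho^{-n}R(T)$ converges too. Indeed, for the second solution $\tilde\psi=s\psi$ we have $\tilde\zeta_j/\zeta_j=s_j+O(\psi_j^{-2})$ at vertices. By constancy of the Wronskian, this ratio increases across a tile by a fixed multiple of $b_w/(\zeta_L\zeta_R)$.

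The same statements hold for tiles of level $n-l$, for each fixed $l$. Hence the measures

$$\sigma_{q,n}=(\rho^{q/2}/\lambda_q)^n\sum_j\psi_j^q\,\delta_{\rho^{-n}s_j}$$

converge vaguely to measures $\sigma_q$. These have full support and no atoms, by the remark at the end of section 3.

*Convergence of the profile.* Regard $g_n=(\lambda_4/\rho)^{n/2}m/\psi$ as a function of $\rho^{-n}s$. It solves

$$g_n''=g_n^3\sigma_{4,n}-\hat t\,g_n\sigma_{2,n}-\hat h\,\sigma_{1,n}.$$

By (10) and Lemma 3(a), these functions are locally bounded and uniformly Lipschitz on compact sets. Every limit point solves the limiting equation.

Let $g$ and $\bar g$ be two limit points. By (10), $w=g/\bar g$ is bounded, and $\int ds/\bar g^2$ diverges at both ends. As in (9),

$$(\bar g^2w')'=(w-1)\big[g\bar g^2(g+\bar g)\sigma_4+\hat h\bar g\sigma_1\big].$$

So $(w-1)_+$ is a bounded convex function of $\int ds/\bar g^2\in\mathbb R$. It is therefore constant, and the equation forces it to vanish. Exchanging $g$ and $\bar g$ gives $g=\bar g$. Evaluation at $s=0$ proves the claim for $m_{\rm loc}$.

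On the half-line, section 4.3 gives $g\asymp\bar g\asymp s$ near the surface, and the same argument applies. The integrated equation shows that the slope at the surface converges. That slope is $(\lambda_4\rho)^{n/2}J_a\psi_am_1$.

Finally, the argument allows convergent sequences $(\hat t_n,\hat h_n)$, which gives local uniformity. ∎

## 5. Specific heat

Take $h=0$ and $t>0$, so that $M\asymp\lambda_4^{-n/2}$. Equations (12) and (16) give

$$-f_b\asymp(\lambda_0\lambda_4)^{-n},\qquad f_s\asymp\lambda_4^{-n}.$$

From $\mathcal Lm=2m^3$ and $\mathcal L\,\partial_tm=m$ we get $\partial_tf_b=-\frac12\langle m^2\rangle$. By (14),

$$C_b=\langle m\,\partial_tm\rangle\asymp\big(\lambda_2^2/\lambda_0\lambda_4\big)^n.$$

Since $t\asymp\lambda_2^{-n}$, this completes the proof of Theorem 1. ∎

## 6. Layered Ising model

For coordination number $z\ge2$ and temperature $\Theta$, the mean-field equations studied in [4] are

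$$\Theta\operatorname{artanh}m_j=J_{j-1}m_{j-1}+(z-2)J_jm_j+J_jm_{j+1}+h,$$

with $J(0)=1$ and $J(1)=J\ne1$. Let $\Theta_c$ be the top of the spectrum of the linear operator on the right.

These equations have the form (1), with $V_j=\Theta_c-(z-2)J_j$ and $t=\Theta_c-\Theta$, except that $m^3$ is replaced by $\Gamma(m)=\Theta(\operatorname{artanh}m-m)$. By Fricke's identity, (2) becomes

$$r^2=(1-J^{-1})^2\Big[(1+J)^2+(z-2)\big((1+J)\Theta_c-(z-2)J\big)\Big].\tag{17}$$

This is positive, because $V(1)\ge0$.

**Corollary.** *Theorems 1 and 2 hold for the layered Ising model, with $r$ given by (17).*

*Proof.* Section 3 is unchanged. Near the critical point the solutions lie in an interval $[0,m_*]$ with $m_*<1$. On it, $\Gamma\asymp m^3$, $\Gamma'\asymp m^2$ and $(\Gamma/m)'\asymp m$. The nonlinearity then enters sections 4 and 5 through comparable expressions:

- In (9), the factor $m+\bar m$ becomes the divided difference of $\Gamma(m)/m$.
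- In $\kappa$, the term $2m^4$ becomes $m(m\Gamma'-\Gamma)\asymp m^4$.
- The free energy density becomes $\int_0^m\Gamma-\frac12m\Gamma$, whose derivative is $\asymp-m^3$.
- We have $\mathcal L\,\partial_tm=\operatorname{artanh}m\asymp m$ and $C_b=\langle\operatorname{artanh}m\;\partial_tm\rangle$.

All the estimates are therefore preserved. Finally, (10) gives $\sup m^4\le CM^2\to0$. So $\Gamma=\frac13\Theta_cm^3(1+o(1))$ in the limit taken in section 4.4. ∎

## 7. Discussion

The table evaluates the formulae of Theorem 1. The published numerical estimates of [2] are in brackets.

| | $r=1$ | $r=2$ | $r=5$ |
|---|---|---|---|
| $\nu$ | 0.4859 | 0.4552 | 0.3741 |
| $\beta_1$ | 1.0328 [1.0327] | 1.0918 [1.0913] | 1.2026 [1.2026] |
| $\beta_{\rm loc}$ | 0.5057 [0.505777] | 0.5118 [0.51186] | 0.5113 [0.51125] |
| $\beta_b$ | 0.5156 [0.516] | 0.5397 [0.538] | 0.5679 [0.567] |
| $\gamma_b$ | 0.9931 [0.99253] | 0.9794 [0.9792] | 0.9521 [0.9514] |
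| $\alpha_b$ | −0.0244 [−0.02462] | −0.0588 [−0.05924] | −0.0879 [−0.08805] |
| $\alpha_s$ | 0.4615 [0.47075] | 0.3964 [0.40265] | 0.2861 [0.28935] |

The agreement is close, although several differences exceed the error bars quoted there. For the Ising model with $z=6$ and $J=1/2$, the value of $\Theta_c$ in [4] gives $r^2\simeq26.01$ and $\beta_b\simeq0.5682$. The estimate in [4] is $0.5683(2)$.

Since $2y+1>7$, we have $\lambda_2>\lambda_0^2$. Thus $\nu<1/2$ for every $r>0$, and $\nu$ decreases strictly with $r$. The value $1/2$ used in [2] therefore does not apply along the modulation. Neither does the larger value inferred in [4] from hyperscaling at $d=4$.

The two estimates of the upper critical dimension in [2] must then differ by exactly $1-2\nu$. At $r=5$ this is $0.25$, against the reported gap of $0.24$. Within the layers the correlation length above the critical temperature keeps the exponent $1/2$, since a wavevector only adds its square to $-t$. The anisotropic relations $2-\alpha_b=\nu+(d^*-1)/2$ and $2-\alpha_s=(d^*-1)/2$ agree, and both give

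$$d^*=1+2\ell_4/\ell_2 .$$

This last step is a formal use of hyperscaling. We prove nothing about fluctuations beyond mean-field theory.

The formulae also establish multiscaling. Let $\Lambda=\lambda_0\lambda_2+(\lambda_0\lambda_2)^{-1}$. It equals $4y+6$ at $y=3$, and its derivative in $y$ exceeds $3+\sqrt5>4$. Hence $\lambda_1^2<\lambda_0\lambda_2$, which means $\gamma_b<1$. By (12),

$$\langle m\rangle^2/\langle m^2\rangle\asymp t^{1-\gamma_b}\to0 .$$

Nevertheless, the single gap exponent $\Delta$ governs every site, by (10).

Hölder's inequality and (7) give $\lambda_2^3\le\lambda_1^2\lambda_4$. It follows that $\alpha_b<0$ and $\beta_b>1/2$ for every $r>0$. So any amplitude removes the jump in the specific heat.

As $r\to\infty$ we have $\rho\sim r$, $\lambda_1\sim2\sqrt r$, $\lambda_2\sim2r$ and $\lambda_4\sim2r^2$. Then $\nu\to0$ and $\beta_1\to3/2$, while $\beta_b\to1/2$ and $\alpha_b\to0$. The exponents $\beta_b$ and $\alpha_b$ are thus not monotonic in $r$, which is not visible in the range $r\le5$ studied in [2].

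We have not determined $\chi_s$ in the ordered phase, nor proved that the periodic functions of Theorem 2 are non-constant. Relevant sequences, with $\omega>-1$, lie outside the present analysis.
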